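\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title{Fill's perfect rejection sampling algorithm without coalescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interruptible perfect sampler of Fill, Machida, Murdoch, and Rosenthal succeeds only when the trajectories from all states coalesce. We remove this requirement without adding to the operations that must be simulated. For an $N$-state chain with mixing time~$\tau$, our algorithm takes $O(\tau\log N)$ expected steps under every transition rule. On a general state space it is within a constant factor of the best acceptance test of Fill's type, and it takes $O(t^2)$ steps whenever some black-box exact sampler driven by the same random maps takes~$t$. The bounds $\tau\log N$ and $t^2$ are both best possible. We also exhibit a uniformly ergodic chain for which no one-step rule is usable.
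\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A perfect sampler uses a Markov kernel~$K$ to produce an observation whose law is exactly the stationary distribution~$\pi$. The best known method is coupling from the past (CFTP), due to Propp and Wilson~\cite{PW96}. Fill~\cite{Fill} gave a rejection algorithm for monotone chains that is \emph{interruptible}: its output is independent of its running time. Fill, Machida, Murdoch, and Rosenthal~\cite{FMMRshort,FMMR} extended it to general chains, and we refer to their algorithm as FMMR.

CFTP and FMMR both start from a \emph{transition rule}, that is, a representation $X_s=\phi(X_{s-1},U_s)$ of the chain with independent driving variables $U_s$ of law~$\mu$. Both wait until the maps $\phi(\cdot,U_s)$ have merged the trajectories from all states. This may never happen, even for a chain that mixes in one step; see Grimmett and Holmes~\cite{GH1,GH2}. Accordingly, the general guarantee for FMMR is qualitative. If $K$ is uniformly ergodic, then \emph{some} rule for \emph{some} power of~$K$ makes the algorithm succeed (\cite[Remark~3.2(a)]{FMMRshort}; compare Foss and Tweedie~\cite{FT}). Dobrow and Fill~\cite{DF} speed up FMMR by choosing the initial state well or by testing for coalescence into a set.

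Other methods dispense with coalescence at a price. For an $N$-state chain, cycle popping~\cite{PW98} is interruptible and takes a number of steps of the order of the mean hitting time, but it needs at least $N-1$ independent transitions. Related black-box results are in~\cite{LW,CF}. Lee, Doucet, and \L atuszy\'nski~\cite{LDL} assume a known minorization at an atom. G\"obel, Liu, Manurangsi, and Pappik~\cite{GLMP} obtain expected time $O(t_{\rm rel}\log(N/\pi_{\min}))$, given a bound on the relaxation time $t_{\rm rel}$ and the means to compute transition probabilities exactly.

We assume no more than FMMR does. A \emph{forward call} returns a fresh driving variable. A \emph{backward call at~$y$} takes one step of the time-reversed chain from~$y$, say to~$x$, and imputes a driving variable~$U$ given that $\phi(x,U)=y$. As in~\cite{FMMRshort}, running time is measured in steps of the chain, that is, in calls.

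A \emph{pool} is a list $U=(U_1,\dots,U_n)$ of driving variables, and a \emph{word} is a sequence $I=(i_1,\dots,i_l)$ of distinct indices from $\{1,\dots,n\}$. Let $\Phi_I$ be the map that applies $\phi(\cdot,U_{i_1}),\dots,\phi(\cdot,U_{i_l})$ in that order. Choose $l$ uniformly from $\{1,\dots,n\}$, then $I$ uniformly among words of length~$l$, and put
\begin{equation}\label{Mdef}
M(x,z):=P(\Phi_I(x)=z\mid U),\qquad m(z):=\min_x M(x,z).
\end{equation}

\begin{algorithm}\label{alg}
The \emph{basic routine} of size~$n$ with \emph{seed}~$z$ is as follows. Starting from~$z$, make $n$ successive backward calls, and also make $n$ forward calls. Choose $L$ uniformly from $\{1,\dots,n\}$, and let $W$ be the state reached by the $L$th backward call. Form a pool from the first $L$ imputed variables and the first $n-L$ fresh ones. Accept~$W$ with probability $m(z)/M(W,z)$.

The full algorithm runs independent rounds of sizes $n=1,2,4,\dots$. A round first draws a pool by $n$ forward calls and selects each state~$z$ with probability~$m(z)$. With the remaining probability the round fails. If a state is selected, the pool is discarded and the basic routine is run with that seed. The first accepted~$W$ is the output.
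\end{algorithm}

The reason this works is easy to see. Once we forget which members of the pool led from $W$ to~$z$, and in what order, the likelihood of~$z$ given the pool and $W=x$ is $M(x,z)$. The acceptance probability cancels this factor. What remains is~$m(z)$, which carries no information about~$x$. FMMR is the case of a single fixed word, where $m$ vanishes unless that word is coalescent. In Algorithm~\ref{alg}, different states may reach~$z$ by different words.

To say how efficient the algorithm is, we need competitors. Let $\Uc^+$ be the space~$\Uc$ of driving variables enlarged by one symbol~$c_x$ for each state~$x$, with $\phi(\cdot,c_x)\equiv x$. The constant maps serve only to prevent a competitor from knowing~$\pi$ in advance.

\begin{definition}\label{sound}
A \emph{sampler} is a randomized procedure that knows~$\phi$, learns about~$\mu$ only through calls, and may halt with an output. It is \emph{forward} if it makes only forward calls. It is \emph{sound} if
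\[
P_{\mu'}(\text{it halts with output in }B)\le\pi'(B)\quad\text{for all }B,
\]
for every law $\mu'$ on $\Uc^+$ whose kernel has a unique stationary distribution~$\pi'$.
\end{definition}

Every sampler that is exact for all such laws is sound, whether or not it is interruptible. CFTP is an example. A sound sampler may be designed to be fast for one particular~$\mu$.

A \emph{Fill test} of size~$n$ makes $t\le n$ successive backward calls from a seed, reaching a state~$W$, and makes $n-t$ forward calls. It accepts~$W$ with a probability that is any fixed function of $W$ and the $n$ driving variables. It is \emph{valid} if, for every $\mu'$ as above and $\pi'$-almost every seed, the measure $P(W\in\cdot\,,\ \text{accept})$ is a multiple of~$\pi'$. The routine of FMMR, with or without bounding processes, is a valid Fill test.

Finally, for a finite chain let $\tau$ be the least~$s$ such that any two rows of $\Kb_s:=s^{-1}\sum_{j=1}^sK^j$ are within total variation distance~$1/2$. This is at most four times the usual mixing time, and it is finite for every irreducible chain, periodic or not.

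\begin{theorem}\label{main}
Let $T\le\infty$ be the number of calls made by Algorithm~\ref{alg}. There is an absolute constant~$C$ such that the following hold for every chain on a standard Borel space and every transition rule.

\textup{(a)} $P(T=j,\ W\in B)=P(T=j)\,\pi(B)$ for all finite~$j$ and all~$B$.

\textup{(b)} For $\pi$-almost every seed, the basic routine of size $2n$ accepts with at least half the probability of any given valid Fill test of size~$n$. If that test accepts with probability~$p$ when averaged over~$\pi$, then $ET\le Cn/p$.

\textup{(c)} If there are $N\ge2$ states, then $ET\le C\tau\log N$.

\textup{(d)} If some sound forward sampler halts within $t\ge1$ calls with probability at least $p>0$, then $ET\le Ct^2/p^3$. If no sound forward sampler halts with positive probability, then $T=\infty$ almost surely.
\end{theorem}

One would like to drop the logarithm in~(c), to replace $t^2$ by~$t$ in~(d), and to find a good rule for every uniformly ergodic chain. None of these is possible. In parts (a) and~(b) of the next theorem, samplers may make backward calls at states of their choosing; a call at a state of stationary probability zero returns an error symbol.

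\begin{theorem}\label{lower}
\textup{(a)} For all integers $N\ge4$ and $s\ge2$ there are an $N$-state chain with $s-1\le\tau\le2s$ and a rule for it under which every sound sampler has probability at most $4/\sqrt N$ of halting within $(s/8)\log_2N$ calls.

\textup{(b)} For all integers $t\ge2$ and all $\varepsilon>0$ there are a finite state space, a function~$\phi$, and a finite family of laws with two properties. For each law in the family, some sound forward sampler halts within $t$ calls with probability~$1/2$. For each sound sampler, there is a law in the family under which it halts within $\binom t2$ calls with probability at most~$\varepsilon$.

\textup{(c)} There is a uniformly ergodic kernel on the two-dimensional torus such that, under every one-step transition rule, every sound forward sampler almost surely fails to halt.
\end{theorem}

\begin{remark}
(a)~Algorithm~\ref{alg} has no tuning parameter and needs no bound on~$\tau$. It can be exponentially faster than CFTP, and than FMMR from a typical seed, even when these are given the best possible one-step rule (Example~\ref{parabola}).

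(b)~The theorems count calls. Evaluating $M$ and~$m$ is a separate cost, which we discuss in Section~\ref{comparison}.

(c)~The reversed trajectory and the imputation come from~\cite{Fill,FMMRshort,FMMR}, and the measure~$m$ is the classical Doeblin minorant. Placing one distinguished draw among fresh ones is a device familiar from multiple-try Metropolis~\cite{LLW} and particle MCMC~\cite{ADH}. Other borrowed ideas are credited where they are used.
\end{remark}

Section~\ref{framework} treats rejection sampling with an arbitrary distribution on words, and Section~\ref{details} applies this to Algorithm~\ref{alg}. Theorem~\ref{main} is completed in Section~\ref{upper}, and Theorem~\ref{lower} is proved in Section~\ref{limits}. Section~\ref{cftp} compares the algorithm with its predecessors and gives a version of CFTP with the same bounds.

\section{Rejection sampling using a pool of driving variables}\label{framework}

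Throughout, the state space $\Xc$ and the space~$\Uc$ are standard Borel, $\phi$ is Borel, $K(x,B)=\mu\{u:\phi(x,u)\in B\}$, and $\pi K=\pi$. A backward call at~$y$ is a draw from the kernel~$\Gamma$ defined by the disintegration
\begin{equation}\label{Gamma}
\pi(dx)\,\mu(du)\,\delta_{\phi(x,u)}(dy)=\pi(dy)\,\Gamma(y;dx,du).
\end{equation}
We write $|\nu|$ for the total mass of a measure~$\nu$, and we identify a discrete measure with its mass function.

A \emph{scheme} of size~$n$ is a probability distribution~$\lambda$ on the words over $\{1,\dots,n\}$. The empty word is allowed and acts as the identity. Define $M=M_\lambda$ and $m=m_\lambda$ by~\eqref{Mdef} with $I\sim\lambda$. The scheme of Algorithm~\ref{alg} is denoted by~$\sigma_n$. Since $M$ takes finitely many values, the minimum in~\eqref{Mdef} is attained, and $m$ has finite support. The set $\{(U,z):m(z)<c\}$ is the projection of a Borel set, so $m$ is universally measurable. We complete all probability spaces and allow samplers and tests to be universally measurable. For a pool of independent variables of law~$\mu$, set
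\[
\beta_\lambda(B):=E\sum_{z\in B}m_\lambda(z),\qquad\alpha(\lambda):=|\beta_\lambda|.
\]

Every scheme has a basic routine. Draw $I=(i_1,\dots,i_l)$ from~$\lambda$, make $n$ successive backward calls from the seed~$z$, and make $n$ forward calls. Put the first $l$ imputed variables in positions $i_l,\dots,i_1$ of the pool and fresh variables elsewhere. Let $W$ be the state after $l$ backward calls, and accept it with probability $m(z)/M(W,z)$. For $\sigma_n$ the positions do not matter, and this is the routine of Algorithm~\ref{alg}. The unused calls ensure that the number of calls of each kind does not depend on~$l$.

\begin{proposition}\label{valid}
We have $\beta_\lambda\le\pi$. Put $a_\lambda:=d\beta_\lambda/d\pi$. For $\pi$-almost every seed~$z$,
\[
P_z(W\in B,\ \mathrm{accept})=a_\lambda(z)\,\pi(B)\quad\text{for all }B.
\]
\end{proposition}

\begin{proof}
On an auxiliary space take $W\sim\pi$, $U\sim\mu^{\otimes n}$, and $I\sim\lambda$ independent, and set $Z:=\Phi_I(W)$. Apply~\eqref{Gamma} once for each letter of~$I$. This shows that $Z\sim\pi$ is independent of~$I$, and that the routine with seed~$z$ generates a version of the conditional law of $(I,W,U)$ given $Z=z$. Given $(W,U)$, on the other hand, $Z$ has law $M(W,\cdot)$. Since $m(z)=0$ whenever $M(x,z)=0$,
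\begin{align*}
\int_{B'}P_z(W\in B,\ \mathrm{accept})\,\pi(dz)
&=\int_B\pi(dx)\,E\sum_{z\in B':\,M(x,z)>0}M(x,z)\frac{m(z)}{M(x,z)}\\
&=\pi(B)\,\beta_\lambda(B').
\end{align*}
Taking $B=\Xc$ gives $\beta_\lambda\le\pi$. The remaining assertion follows by letting $B$ range over a countable generating algebra.
\end{proof}

The \emph{concatenation} $\lambda*\lambda'$ of schemes of sizes $n$ and~$n'$ has size $n+n'$. Its word is a $\lambda$-word followed by an independent $\lambda'$-word in the last $n'$ indices. Its kernel is $M_\lambda M_{\lambda'}$, with independent factors. The next lemma shows that schemes can be amplified, and that a slightly larger $\sigma_{n'}$ does nearly as well as any scheme.

\begin{lemma}\label{schemes}
\textup{(a)} $1-\alpha(\lambda*\lambda')\le(1-\alpha(\lambda))(1-\alpha(\lambda'))$.

\textup{(b)} If $\lambda$ has size~$n$ and $n'>n$, then $\beta_{\sigma_{n'}}\ge(1-n/n')\,\beta_\lambda$.
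\end{lemma}

\begin{proof}
(a)~Write $M,m$ and $M',m'$ for the objects belonging to the two schemes. The measure $M(x,\cdot)-m$ is nonnegative with mass $1-|m|$, so
\[
MM'(x,\cdot)\ge mM'+(1-|m|)\,m'.
\]
The right side does not depend on~$x$ and has mass $1-(1-|m|)(1-|m'|)$. Take expectations.

(b)~Let $J$ be uniform on $\{1,\dots,n'-n\}$. Let $\lambda_1$ be the law of the word $(n+1,\dots,n+J)$ followed by an independent $\lambda$-word. Each row of $M_{\lambda_1}$ is a mixture of rows of~$M_\lambda$, so $m_{\lambda_1}\ge m_\lambda$.

Obtain $\lambda_2$ from $\lambda_1$ by relabeling the indices with a uniformly random permutation. Then $M_{\lambda_2}$ is the average of $M_{\lambda_1}$ over all rearrangements of the pool. The minimum of an average is at least the average of the minima, and all rearrangements have the same law. Hence $\beta_{\lambda_2}\ge\beta_{\lambda_1}\ge\beta_\lambda$.

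Under $\lambda_2$ the word is uniform given its length. The length lies in $\{1,\dots,n'\}$ and takes each value with probability at most $1/(n'-n)$. Thus $\sigma_{n'}\ge(1-n/n')\lambda_2$ as measures on words, and the claim follows.
\end{proof}

\section{Details for Algorithm~\ref{alg}}\label{details}

\subsection{Correctness and expected running time}

By Proposition~\ref{valid}, the seed selected in a round of size~$n$ has subprobability law $a_{\sigma_n}(z)\,\pi(dz)$. The exceptional null set of seeds therefore plays no role, and
\begin{equation}\label{round}
P(\text{the round accepts a state in }B)=\pi(B)\int a_{\sigma_n}^2\,d\pi .
\end{equation}
An accepting round makes exactly $3n$ calls and is independent of the earlier rounds. This proves Theorem~\ref{main}(a).

All our upper bounds come from the following statement. It lets us choose a scheme with full knowledge of the chain, although the algorithm has no such knowledge.

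\begin{proposition}\label{time}
For every scheme $\lambda$ of size $n\ge1$, we have $ET\le1536\,n/\alpha(\lambda)$.
\end{proposition}

\begin{proof}
Assume $\alpha(\lambda)>0$, and let $k:=\lceil3/\alpha(\lambda)\rceil\le4/\alpha(\lambda)$. By Lemma~\ref{schemes}(a), the $k$-fold concatenation of~$\lambda$ has size $kn$ and has $\alpha\ge1-e^{-3}>7/8$. By Lemma~\ref{schemes}(b), $\alpha(\sigma_{n'})\ge(7/8)^2$ for all $n'\ge8kn$. By~\eqref{round} and Jensen's inequality, a round of such a size accepts with probability at least $(7/8)^4>4/7$. Let $n_1<16kn$ be the least power of~$2$ that is at least $8kn$. Then
\[
ET\le3\Bigl(2n_1+\sum_{j\ge1}2^jn_1(3/7)^j\Bigr)=24n_1\le1536\,n/\alpha(\lambda).\qedhere
\]
\end{proof}

\subsection{A three-state example}

Consider the walk on $\{0,1,2\}$ from \cite[Section~3.3]{FMMRshort}, which holds with probability $1/2$ at each endpoint and has uniform~$\pi$. One rule for it applies the transpositions $(0\;1)$ and $(1\;2)$ with probability $1/2$ each. No two trajectories ever meet, so CFTP and FMMR never succeed.

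Take $n=2$. If the pool holds the same transposition twice, then $m=0$. If it holds both transpositions, the four words give
\[
M=\frac14\begin{pmatrix}1&2&1\\2&0&2\\1&2&1\end{pmatrix},\qquad m=\Bigl(\frac14,\,0,\,\frac14\Bigr).
\]
From the seed~$0$, the second case has probability~$1/2$. In that case $W$ equals $0,1,2$ with probabilities $\frac14,\frac12,\frac14$, and it is accepted with probabilities $1,\frac12,1$. The routine thus outputs each state with probability~$1/8$.

\section{Upper bounds on the running time}\label{upper}

\subsection{Other acceptance tests}

Consider a valid Fill test of size~$n$ with $t$ backward calls. List its driving variables as $u=(u_1,\dots,u_n)$, so that the word $(1,\dots,t)$ carries $W$ to the seed, and let $\gamma(W,u)$ be its acceptance probability. Let $\lambda$ be the uniform distribution on words of length~$t$. The next proof adapts Halmos's argument~\cite{Halmos} for the uniqueness of symmetric unbiased estimators.

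\begin{proposition}\label{tests}
For $\pi$-almost every seed~$z$, the test accepts with probability at most $a_\lambda(z)$.
\end{proposition}

\begin{proof}
For $u\in(\Uc^+)^n$, let $b_u(x,z)$ be the average of
\[
\gamma(x,u)\,\mathbf 1\{\Phi_{(1,\dots,t)}(x)=z\}
\]
over all $n!$ rearrangements of~$u$. Then $b_u(x,z)\le M_\lambda(x,z)$, where $M_\lambda$ is computed from the pool~$u$.

Fix $u$ and states $x,x',z$. Let $F\subset\Uc^+$ be a finite set containing $c_x,c_{x'},c_z$ and the entries of~$u$, and let $\mu'$ be any law with support~$F$. Because $F$ contains a constant map, the stationary distribution $\pi'$ is unique and discrete, and it charges $x$, $x'$, and~$z$. By~\eqref{Gamma},
\[
\pi'(z)\,P_z(W=x,\ \mathrm{accept})=\pi'(x)\int b_v(x,z)\,\mu'^{\otimes n}(dv),
\]
and likewise for~$x'$. Validity gives
\[
\int[b_v(x,z)-b_v(x',z)]\,\mu'^{\otimes n}(dv)=0 .
\]
The left side is a homogeneous polynomial in the weights of~$\mu'$. It vanishes on the open simplex, so all of its coefficients vanish. Since $b_v$ is symmetric in~$v$, one of these coefficients is a positive multiple of $b_u(x,z)-b_u(x',z)$.

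Hence $b_u(x,z)=b_u(x',z)\le M_\lambda(x',z)$ for every~$x'$, so $b_u(x,z)\le m_\lambda(z)$. Returning to the true law~$\mu$, we obtain for every~$B$
\[
\int_BP_z(\mathrm{accept})\,\pi(dz)=\int\pi(dx)\,E\sum_{z\in B}b_U(x,z)\le\beta_\lambda(B).\qedhere
\]
\end{proof}

Theorem~\ref{main}(b) follows from Proposition~\ref{tests}, Lemma~\ref{schemes}(b) with $n'=2n$, and Proposition~\ref{time}.

\subsection{Finite state spaces}\label{finite}

Let $\Delta(P)$ denote the largest total variation distance between two rows of a stochastic matrix~$P$. It is convex and submultiplicative. If $\Delta(K^t)\le1/2$, then $\sum_{j\ge1}\Delta(K^j)\le2t$, so $\tau\le4t$, as claimed in Section~\ref{intro}. If $s=i\tau+r$ with $i\ge1$ and $0\le r<\tau$, then grouping the powers of~$K$ in blocks of length~$\tau$ gives
\begin{equation}\label{cesaro}
\Delta(\Kb_s)\le\frac{i\tau/2+r}{s}\le\frac34 .
\end{equation}

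Let $\lambda_s$ be the scheme of size $2s$ that picks one of the strings $(1,\dots,s)$ and $(s+1,\dots,2s)$ with equal probabilities, and then takes an initial segment whose length is uniform on $\{1,\dots,s\}$. Let $\lambda_{s,k}$ be its $k$-fold concatenation. Two strings are enough to produce a contraction in mean square, much as in randomized averaging~\cite{BGPS}.

\begin{proposition}\label{twostrings}
If $\Xc$ has $N$ states and $s\ge\tau$, then for every state~$z$,
\[
\pi(z)-\beta_{\lambda_{s,k}}(z)\le\sqrt N\,(4/5)^{k/2}.
\]
\end{proposition}

\begin{proof}
The kernel of $\lambda_s$ is $Q=(Q'+Q'')/2$, where $Q'$ and $Q''$ are independent and identically distributed with mean~$\Kb_s$. For a bounded random function~$f$ put
\[
H(f):=\max_{x,y}E\,(f(x)-f(y))^2 .
\]
Suppose that $f$ is independent of $(Q',Q'')$. Fix $x,y$, and let $\xi:=Q'f(x)-Q'f(y)$. Given~$f$, the difference $Qf(x)-Qf(y)$ is the average of two independent copies of~$\xi$. Therefore
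\[
E\,(Qf(x)-Qf(y))^2=\tfrac12E\xi^2+\tfrac12E\bigl(\Kb_sf(x)-\Kb_sf(y)\bigr)^2 .
\]
The variable $\xi$ is an average of differences $f(x')-f(y')$ at pairs of points independent of~$f$. Hence $E\xi^2\le H(f)$. By~\eqref{cesaro}, $\Kb_s(x,\cdot)-\Kb_s(y,\cdot)=\theta(\nu_+-\nu_-)$ for probability measures $\nu_\pm$ and some $0\le\theta\le3/4$. By Jensen's inequality the last expectation is at most $\frac9{16}H(f)$. Altogether,
\[
H(Qf)\le\tfrac{25}{32}H(f)\le\tfrac45H(f).
\]

Now take $f:=M(\cdot,z)=Q_1\cdots Q_k\mathbf 1_{\{z\}}$, where the $Q_i$ are independent copies of~$Q$. Then $H(f)\le(4/5)^k$, and so $E(\pi f-f(x))^2\le(4/5)^k$ for each~$x$. Since $E\,\pi f=\pi(z)$,
\[
\pi(z)-\beta_{\lambda_{s,k}}(z)=E\max_x(\pi f-f(x))\le\Bigl(\sum_xE(\pi f-f(x))^2\Bigr)^{1/2}.
\]
The right side is at most $\sqrt N(4/5)^{k/2}$.
\end{proof}

Summing over~$z$, we find for $N\ge2$ that
\begin{equation}\label{seveneighths}
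\alpha(\lambda_{s,k})\ge1-N^{3/2}(4/5)^{k/2}\ge7/8\qquad\text{if }s\ge\tau,\ k=\lceil42\ln N\rceil .
\end{equation}
With $s=\tau$ the scheme has size $2\tau k$, so Proposition~\ref{time} gives Theorem~\ref{main}(c).

\begin{example}\label{parabola}
Let $q\ge5$ be prime, let $\Xc=\FF_q^2$, and let the chain add $(a,a^2)$ with $a$ uniform in~$\FF_q$. Thus $N=q^2$. By the evaluation of quadratic Gauss sums, the nontrivial Fourier coefficients of a step have modulus at most $q^{-1/2}$. Plancherel's identity gives $4\|K^3(x,\cdot)-\pi\|_{\rm TV}^2\le1/q$, so $\Delta(K^3)\le1/2$ and $\tau\le12$. Algorithm~\ref{alg} therefore takes $O(\log N)$ expected calls under every rule.

On the other hand, for $v\ne0$ the equation $(a-b,a^2-b^2)=v$ has at most one solution. So two distinct states have at most one common successor, and under any rule they merge in a given step with probability at most $1/q$. The probability of coalescence in $t$ steps is then at most $t/\sqrt N$. This is the probability that CFTP halts within $t$ steps, and it is also the $\pi$-average of the acceptance probability of FMMR.
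\end{example}

\subsection{Arbitrary forward samplers}

We now turn an arbitrary sound sampler into a scheme. The idea is to run the sampler on the empirical distribution of the pool, perturbed by a constant map. We then pass from sampling with replacement to sampling without replacement, as in~\cite{DFexch}. A final squaring converts an error in total variation into a pointwise bound, in the spirit of the comparison of variation distance and separation in~\cite{AD}.

\begin{proposition}\label{square}
Suppose that a sound forward sampler halts within $t\ge1$ calls with probability at least $p>0$. Let $n:=\lceil64t^2/p\rceil$. Then some scheme of size $2n$ has $\alpha\ge p^2/32$.
\end{proposition}

\begin{proof}
Let $\psi(u_1,\dots,u_t;B)$ be the probability that the sampler halts within $t$ calls with output in~$B$ when its calls return $u_1,u_2,\dots$. Put $\eta:=1/(2t)$, so that $(1-\eta)^t\ge1/2$. Given a pool of size~$n$, let $\hat\mu$ be its empirical distribution and $\hat K$ the corresponding kernel. Define the random measure
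\[
\nu:=(1-\eta)^t\int\psi(u_1,\dots,u_t;\cdot)\,\hat\mu(du_1)\cdots\hat\mu(du_t).
\]
With probability at least $1/2$, $t$ independent uniform indices are distinct, and the corresponding members of the pool are then independent with law~$\mu$. Hence $v:=E|\nu|\ge p/4$.

Fix the pool and a state~$x$, and let $\mu':=(1-\eta)\hat\mu+\eta\,\delta_{c_x}$. The unique stationary distribution for~$\mu'$ is
\[
R(x,\cdot):=\sum_{j\ge0}\eta(1-\eta)^j\hat K^j(x,\cdot).
\]
Since $\mu'\ge(1-\eta)\hat\mu$, soundness gives
\begin{equation}\label{minor}
\nu\le R(x,\cdot)\quad\text{for every }x.
\end{equation}
In particular, $\nu$ is discrete.

The measure $R(x,\cdot)$ is the law of the image of~$x$ under $S$ members of the pool drawn with replacement, where $P(S=j)=\eta(1-\eta)^j$. Write $R=G+D$, where $G$ is the contribution of sequences of distinct indices and $D$ that of sequences with a repetition. Every row of~$D$ has the same nonrandom mass
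\[
\epsilon\le\frac1nE\binom S2=\frac{(1-\eta)^2}{\eta^2n}\le\frac{4t^2}n\le\frac p{16}\le\frac v4 .
\]
Let $\lambda$ be the scheme that draws such a sequence and replaces it by the empty word if it has a repetition. Then $M_\lambda\ge G$, and~\eqref{minor} gives $M_\lambda(x,w)\ge(\nu(w)-D(x,w))^+$.

Take two independent pools, with objects $\nu_i$ and $D_i$ for $i=1,2$. For nonnegative numbers, $(a-b)^+(c-d)^+\ge ac-bc-ad$. Therefore
\begin{align*}
M_{\lambda*\lambda}(x,z)&\ge\sum_w\bigl[\nu_1(w)\nu_2(z)-D_1(x,w)\nu_2(z)-\nu_1(w)D_2(w,z)\bigr]\\
&=(|\nu_1|-\epsilon)\,\nu_2(z)-(\nu_1D_2)(z).
\end{align*}
The last expression is free of~$x$, so it is a lower bound for $m_{\lambda*\lambda}(z)$. Summing over~$z$ and taking expectations yields
\[
\alpha(\lambda*\lambda)\ge v^2-2\epsilon v\ge v^2/2\ge p^2/32 .\qedhere
\]
\end{proof}

Propositions \ref{square} and~\ref{time} give the first assertion of Theorem~\ref{main}(d). For the second, suppose that $P(T<\infty)>0$. By~\eqref{round}, $\alpha(\sigma_n)>0$ for some~$n$. The selection of a seed in that round is itself a forward sampler, which halts with probability $\alpha(\sigma_n)$. It is sound because the inequality $\beta_{\sigma_n}\le\pi$ holds for every law of the driving variables. This completes the proof of Theorem~\ref{main}.

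\begin{remark}\label{criterion}
We have shown that Algorithm~\ref{alg} either has finite expected running time or almost surely never halts. The first case occurs exactly when, for some~$n$, a pool of size~$n$ has positive probability of making one state reachable from every state by nonempty words. In the second case no sound forward sampler halts either.
\end{remark}

\section{Lower bounds}\label{limits}

\subsection{The logarithm: proof of Theorem~\ref{lower}(a)}

The obstacle here is that a state which has never been seen to move might hold nearly all the stationary mass. Compare the cover time lower bound of~\cite{PW98}.

Let the chain stay put with probability $1-1/s$ and otherwise jump to a uniformly chosen state. Then $\Delta(\Kb_t)=t^{-1}\sum_{j=1}^t(1-1/s)^j$ lies between $1-(t+1)/(2s)$ and $s/t$, so $s-1\le\tau\le2s$. Use the independent-transitions rule: $\Uc=\Xc^{\Xc}$, $\phi(x,u)=u(x)$, and $\mu$ is the product of the rows of~$K$.

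For a reversible kernel with this rule, a backward call at~$y$ can be simulated from two fresh maps $u$ and~$u'$. Put $x:=u(y)$, and return $x$ together with the map $u'$ altered to send $x$ to~$y$. This simulation does not depend on the kernel. We may therefore regard the first $n:=\lfloor(s/8)\log_2N\rfloor$ calls as being answered from $2n$ independent maps.

For a state~$w$, let $A_w$ be the event that all $2n$ maps fix~$w$ and that the sampler halts within $n$ calls with an output other than~$w$. Define $K'$ by multiplying the off-diagonal entries of row~$w$ by $\eta\in(0,1)$ and increasing $K(w,w)$ to compensate. Let $\mu'$ be the product of its rows. The kernel $K'$ is reversible with respect to the weights $1/\eta$ at~$w$ and $1$ elsewhere. Every map that fixes~$w$ is at least as likely under $\mu'$ as under~$\mu$. By soundness,
\[
P_\mu(A_w)\le P_{\mu'}(A_w)\le1-\pi'(w)\le N\eta .
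\]
Letting $\eta\to0$ gives $P_\mu(A_w)=0$.

Thus, almost surely, the sampler can halt within $n$ calls only if $V\le1$, where $V$ is the number of states fixed by all $2n$ maps. The variable $V$ is binomial with mean
\[
EV\ge N(1-1/s)^{2n}\ge N4^{-2n/s}\ge\sqrt N\ge2 .
\]
Chebyshev's inequality gives $P(V\le1)\le EV/(EV-1)^2\le4/\sqrt N$.\qed

\subsection{The square: proof of Theorem~\ref{lower}(b)}\label{polys}

The construction uses the fact behind Shamir's secret sharing~\cite{Shamir}: $d$ values of a random polynomial do not reveal its coefficient of degree~$d$.

Put $d:=\binom t2$, and choose a prime $q\ge9d^2/\varepsilon$. Let $\mathcal G$ be the set of polynomials over $\FF_q$ of degree less than~$d$, including zero, and let $\mathcal H$ be the set of monic polynomials of degree~$d$. The states are a point~$\partial$ and the pairs $(g,A)$ with $g\in\mathcal G$ and $A\subseteq\FF_q$. Let $\Uc=\FF_q^2$. Every element of~$\Uc$ fixes~$\partial$, and
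\[
\phi\bigl((g,A),(a,b)\bigr):=
\begin{cases}
(g,A\cup\{a\})&\text{if }g(a)=b\text{ and }a\notin A,\\
\partial&\text{otherwise.}
\end{cases}
\]
For a polynomial~$h$, let $\mu_h$ be the uniform distribution on its graph. Under any $\mu_h$ all trajectories reach~$\partial$ within $q+1$ steps, so the stationary distribution is~$\delta_\partial$. Our family is $\{\mu_h:h\in\mathcal H\}$.

\medskip
\emph{A fast sampler for a given~$h$:\/} Make $t$ forward calls. If all the answers lie on the graph of~$h$, output~$\partial$ with probability~$1/2$. In all other cases never halt. Under $\mu_h$ this sampler halts with probability~$1/2$.

To check soundness, let $\mu'$ be any law on~$\Uc^+$, and suppose it gives mass $\kappa>0$ to the graph of~$h$. Condition on $t$ driving variables all lying on that graph. A trajectory from $(g,A)$ then avoids~$\partial$ only if the $t$ abscissas are distinct roots of $h-g$. The abscissas are independent and identically distributed, and there are at most $d$ roots. By Maclaurin's inequality for elementary symmetric functions, this event has probability at most
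\begin{equation}\label{birthday}
t!\binom dt d^{-t}\le\exp\Bigl(-\binom t2\Big/d\Bigr)=e^{-1}.
\end{equation}
So every state leads to $\partial$ in $t$ steps with probability at least $(1-e^{-1})\kappa^t$. Hence $\pi'(\partial)\ge\kappa^t/2$, which is the probability that the sampler outputs~$\partial$.

\medskip
\emph{No sampler is fast for every~$h$:\/} Fix a sound sampler. Under any~$\mu_h$, a backward call at $\partial$ returns $\partial$ and a fresh driving variable, while a backward call elsewhere returns an error. So the first $d$ calls can be answered from independent $U_1,\dots,U_d\sim\mu_h$, using $U_j$ for the $j$th call, by a procedure that does not depend on~$h$.

Suppose that $h$ is uniform on~$\mathcal H$, or that it is uniform on~$\mathcal G$. In both cases its values at any $d$ or fewer distinct points are independent and uniform. Thus $(U_1,\dots,U_d)$ has the same law in the two cases. It suffices to show that the probability of halting within $d$ calls under~$\mu_g$, averaged over $g\in\mathcal G$, is at most~$\varepsilon$.

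Let $B_g$ be the event that one of the first $d$ calls is a backward call at a state of the form $(g,A)$. Before each of these calls at most $d-1$ values of~$g$ are known, so $g$ is conditionally uniform on a set of at least $q$ polynomials. The average of $P_{\mu_g}(B_g)$ is therefore at most $d/q$.

Now fix~$g$, put $\eta:=1/(2d)$, and let $\mu':=(1-\eta)\mu_g+\eta\,\delta_{c_{(g,\emptyset)}}$. Its stationary distribution $\pi'$ is the law of the $\mu_g$-chain started at $(g,\emptyset)$ and run for $S$ steps, where $P(S=j)=\eta(1-\eta)^j$. That chain reaches $\partial$ only when an abscissa repeats, so
\[
0<\pi'(\partial)\le\frac1qE\binom S2\le\frac{4d^2}q .
\]
Under~$\mu'$, a forward call returns each $u\in\Uc$ with probability $(1-\eta)\mu_g(u)$. By~\eqref{Gamma}, a backward call at~$\partial$ returns $(\partial,u)$ with that same probability. A backward call at $(g',A)$ with $g'\ne g$ still returns an error. So each run of at most $d$ calls outside $B_g$ is at least $(1-\eta)^d\ge1/2$ times as likely under $\mu'$ as under~$\mu_g$. Soundness forces any output under $\mu_g$ to be~$\partial$. Applying soundness again, this time to~$\mu'$, we get
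\[
P_{\mu_g}(\text{halt within $d$ calls},\ B_g^c)\le2\pi'(\partial)\le8d^2/q .
\]
The required average is at most $d/q+8d^2/q\le\varepsilon$.\qed

\subsection{Uniform ergodicity: proof of Theorem~\ref{lower}(c)}

On $(\mathbb R/\mathbb Z)^2$, let the chain add $(a,a^2)$ with $a$ uniform on $[0,1]$. The map $(a,b)\mapsto(a+b,a^2+b^2)$ has nonzero Jacobian where $a\ne b$. So the law of the two-step increment dominates a positive multiple of Lebesgue measure on some ball. A convolution power then dominates a positive multiple of Lebesgue measure on the whole torus, and the chain is uniformly ergodic.

For $v\notin\mathbb Z^2$, the relation $(a-b,a^2-b^2)\in v+\mathbb Z^2$ has finitely many solutions in $[0,1]^2$. Hence $K(x,\cdot)$ and $K(y,\cdot)$ are mutually singular whenever $x\ne y$. Fix any rule. Each letter of a word uses a new driving variable, so induction on the length shows that $\Phi_I(x)\ne\Phi_I(y)$ almost surely, for each word~$I$ and each fixed pair $x\ne y$.

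Given~$n$, fix a finite set of states that is larger than the number of words. If $m(z)>0$ for some~$z$, then two of these states reach~$z$ by the same word, and this has probability zero. Thus $\alpha(\lambda)=0$ for every scheme~$\lambda$. By Proposition~\ref{square}, no sound forward sampler halts with positive probability.\qed

\medskip
In particular, the passage to a power of~$K$ in \cite[Remark~3.2(a)]{FMMRshort} cannot be avoided.

\section{Algorithm~\ref{alg}, FMMR, and CFTP}\label{cftp}

\subsection{Comparison}\label{comparison}

\emph{What is gained:\/} The number of calls is never more than a constant multiple of the bound $t/P(\text{coalescence in $t$ steps})$ that coalescence provides. On a finite space the choice of rule affects only what happens below the bound $O(\tau\log N)$. On a general space, given backward calls, any sound forward sampler can be replaced by an interruptible one at the cost of squaring the number of calls.

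\medskip
\emph{What it costs:\/} The kernel $M$ of $\sigma_n$ is a sum over all words, and $m$ is a minimum over all states. We claim no efficient way to compute these in general.

For a finite space the first difficulty can be removed. Run the rounds with the schemes $\lambda_{s,k}$ of Section~\ref{finite}, taking $k=\lceil42\ln N\rceil$ and $s=1,2,4,\dots$. Identity~\eqref{round} holds for these schemes too. By~\eqref{seveneighths}, each round with $s\ge\tau$ accepts with probability at least $49/64$, so the expected number of calls is again $O(\tau\log N)$. A column $M(\cdot,z)=Q_1\cdots Q_k\mathbf 1_{\{z\}}$ is found by following the $N$ trajectories along each string. A seed is selected by drawing $z$ from $M(x_0,\cdot)$, for a fixed~$x_0$, and keeping it with probability $m(z)/M(x_0,z)$. The work is thus $O(N)$ operations per call, as it is for FMMR when all trajectories are tracked.

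In total arithmetic this does not improve on cycle popping. For exponentially large spaces it is no substitute for bounding processes or for the method of~\cite{GLMP}, where these apply. Note also that Theorem~\ref{main}(b) and~(d) compare the algorithm, chain by chain, with Fill tests and forward samplers. We make no such comparison with samplers that use backward calls in other ways, or that have extra information such as a dominating process.

\subsection{A forward version}

A user who cannot reverse the chain can keep the same bounds by giving up interruptibility. The construction is the multigamma coupler of Murdoch and Green~\cite{MG}, applied to the random kernels~$M$.

\begin{algorithm}\label{forward}
For $j=0,1,2,\dots$, draw a fresh pool of size~$2^j$, form $M_j$ and $m_j$ by~\eqref{Mdef}, and flip a coin with success probability~$|m_j|$. At the first success, say at $j=J$, draw a state from $m_J/|m_J|$. Move it by the kernels $(M_j(x,\cdot)-m_j)/(1-|m_j|)$ for $j=J-1,\dots,0$ in turn, and output the result.
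\end{algorithm}

\begin{proposition}
Algorithm~\ref{forward} is sound, and its expected number of calls obeys the bound of Proposition~\ref{time}. If $\alpha(\lambda)>0$ for some scheme~$\lambda$, then it halts almost surely and its output has law~$\pi$.
\end{proposition}

\begin{proof}
Put $\beta_j:=Em_j$ and $R_j(x,\cdot):=EM_j(x,\cdot)-\beta_j$. The kernel $EM_j$ is a mixture of powers of~$K$, so $\pi=\beta_j+\pi R_j$. Iterating,
\[
\pi=\sum_{j=0}^k\beta_jR_{j-1}\cdots R_0+\pi R_k\cdots R_0 .
\]
By independence of the pools, the $j$th summand is the law of the output on $\{J=j\}$, and the last term has mass $P(J>k)$. This gives soundness, and exactness when $J<\infty$ almost surely. The stage of size~$n$ makes $n$ calls and succeeds with probability $\alpha(\sigma_n)$, so the proof of Proposition~\ref{time} applies.
\end{proof}

\begin{remark}
The fast samplers of Section~\ref{polys} need not halt, but they can be completed to exact ones. Suppose that such a sampler has not halted after its $t$ calls. Draw $X\sim\pi'$ independently by Algorithm~\ref{forward}. If the $t$ answers were not all on the graph of~$h$, output the image of~$X$ under the corresponding maps. Otherwise output a draw from $2P_h(X,\cdot)-\delta_\partial$, where $P_h$ is the $t$-step kernel for $\mu'$ conditioned on the graph. The overall output is distributed as $X$ moved $t$ steps, so it has law~$\pi'$.

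The last draw can be carried out. We can sample from $P_h$ by rejection, and $\rho:=1-P_h(X,\partial)\le e^{-1}$ by~\eqref{birthday}. Nacu and Peres~\cite{NP} show that, for each $c<1/2$, a coin of probability $2\rho$ can be simulated from an almost surely finite number of flips of a coin of unknown probability $\rho\in[0,c]$. On heads, draw from $P_h(X,\cdot)$ conditioned to avoid~$\partial$; on tails, output~$\partial$. So the exponent~$2$ in Theorem~\ref{main}(d) is optimal even when all competitors are required to be exact forward samplers that halt almost surely.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} D.~Aldous and P.~Diaconis, Strong uniform times and finite random walks, \emph{Adv. in Appl. Math.} \textbf{8} (1987), 69--97.

\bibitem{ADH} C.~Andrieu, A.~Doucet, and R.~Holenstein, Particle Markov chain Monte Carlo methods, \emph{J. Roy. Statist. Soc. Ser.~B} \textbf{72} (2010), 269--342.

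\bibitem{BGPS} S.~Boyd, A.~Ghosh, B.~Prabhakar, and D.~Shah, Randomized gossip algorithms, \emph{IEEE Trans. Inform. Theory} \textbf{52} (2006), 2508--2530.

\bibitem{CF} K.~Crank and J.~A. Fill, Interruptible exact sampling in the passive case, arXiv:math/0202136.

\bibitem{DFexch} P.~Diaconis and D.~Freedman, Finite exchangeable sequences, \emph{Ann. Probab.} \textbf{8} (1980), 745--764.

\bibitem{DF} R.~P. Dobrow and J.~A. Fill, Speeding up the FMMR perfect sampling algorithm: a case study revisited, arXiv:math/0205164.

\bibitem{Fill} J.~A. Fill, An interruptible algorithm for perfect sampling via Markov chains, \emph{Ann. Appl. Probab.} \textbf{8} (1998), 131--162.

\bibitem{FMMRshort} J.~A. Fill, M.~Machida, D.~J. Murdoch, and J.~S. Rosenthal, Extension of Fill's perfect rejection sampling algorithm to general chains (extended abstract), arXiv:math/0106002.

\bibitem{FMMR} J.~A. Fill, M.~Machida, D.~J. Murdoch, and J.~S. Rosenthal, Extension of Fill's perfect rejection sampling algorithm to general chains, \emph{Random Structures Algorithms} \textbf{17} (2000), 290--316.

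\bibitem{FT} S.~G. Foss and R.~L. Tweedie, Perfect simulation and backward coupling, \emph{Stochastic Models} \textbf{14} (1998), 187--203.

\bibitem{GLMP} A.~G\"obel, J.~Liu, P.~Manurangsi, and M.~Pappik, Perfect sampling from rapidly mixing Markov chains, arXiv:2410.00882.

\bibitem{GH1} G.~R. Grimmett and M.~Holmes, Non-coupling from the past, arXiv:1907.05605.

\bibitem{GH2} G.~R. Grimmett and M.~Holmes, Coalescence in Markov chains, arXiv:2510.13572.

\bibitem{Halmos} P.~R. Halmos, The theory of unbiased estimation, \emph{Ann. Math. Statist.} \textbf{17} (1946), 34--43.

\bibitem{LDL} A.~Lee, A.~Doucet, and K.~\L atuszy\'nski, Perfect simulation using atomic regeneration with application to Sequential Monte Carlo, arXiv:1407.5770.

\bibitem{LLW} J.~S. Liu, F.~Liang, and W.~H. Wong, The multiple-try method and local optimization in Metropolis sampling, \emph{J. Amer. Statist. Assoc.} \textbf{95} (2000), 121--134.

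\bibitem{LW} L.~Lov\'asz and P.~Winkler, Exact mixing in an unknown Markov chain, \emph{Electron. J. Combin.} \textbf{2} (1995), R15.

\bibitem{MG} D.~J. Murdoch and P.~J. Green, Exact sampling from a continuous state space, \emph{Scand. J. Statist.} \textbf{25} (1998), 483--502.

\bibitem{NP} \c S.~Nacu and Y.~Peres, Fast simulation of new coins from old, \emph{Ann. Appl. Probab.} \textbf{15} (2005), 93--115.

\bibitem{PW96} J.~G. Propp and D.~B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, \emph{Random Structures Algorithms} \textbf{9} (1996), 223--252.

\bibitem{PW98} J.~G. Propp and D.~B. Wilson, How to get a perfectly random sample from a generic Markov chain and generate a random spanning tree of a directed graph, \emph{J. Algorithms} \textbf{27} (1998), 170--217.

\bibitem{Shamir} A.~Shamir, How to share a secret, \emph{Comm. ACM} \textbf{22} (1979), 612--613.

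\end{thebibliography}

\end{document}
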